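\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\one}{\mathbf{1}_{\mathrm{top}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lag}{\mathcal{L}}

\title{Near-Optimal Dynamic Auctions with Many Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who meets the same bidders repeatedly can earn more by linking her auctions over time. Under ex-post individual rationality, the known ways of computing a near-optimal \emph{dynamic auction} keep one balance per bidder and take time exponential in the number of bidders. We give a polynomial-time approximation scheme for any number of bidders and periods, with arbitrary independent, finitely supported values. The auction is exactly Bayesian incentive compatible and ex-post individually rational, even when the whole past is public. We price the constraints that link the periods with bounded Lagrange multipliers, and show that an average of constantly many best responses to such multipliers is nearly optimal. This average can be evaluated at any history without tabulating the balances.
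\end{abstract}

\section{Introduction}

Many markets, such as those for online advertising, sell one item after another to the same bidders. Running the optimal auction of Myerson~\cite{mye} in every period is not optimal, even with values that are independent over time, because the seller can also charge for the surplus that bidders expect to obtain later. If participation only has to pay off on average, entry fees extract the whole surplus. The problem becomes difficult under \emph{ex-post individual rationality}, which forbids leaving a truthful bidder with a loss.

The computational study of this problem began with Papadimitriou et al.~\cite{pppr}. Ashlagi et al.~\cite{adh} and Mirrokni et al.~\cite{bank} showed that an optimal auction only needs to remember one number per bidder, a promised utility or \emph{balance}. Dynamic programming over the balances gives approximation schemes when the number of bidders is fixed.

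With $n$ bidders, however, the state has $n$ dimensions. The balances are coupled: bidders compete for the same items, and the seller may shift one bidder's balance in response to the bids of another. To the best of our knowledge, only constant-factor approximations were known when the number of bidders is part of the input. This leaves open whether a near-optimal auction can be run in time polynomial in both the number of bidders and the number of periods.

\subsection{Original Contributions}

We answer this question positively for Bayesian incentive compatibility, with no assumption on the shape of the distributions.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, there is a randomized dynamic auction that runs in time polynomial in the size of the instance and has expected revenue at least $(1-\epsilon)\OPT$. It is exactly Bayesian incentive compatible and ex-post individually rational, even if all past reports and coin tosses are public.
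\end{theorem}

Our starting point is the method that Bernasconi et al.~\cite{phi} devised for constrained Phi-equilibria. They move the troublesome constraints into a Lagrangian, use slack in the constraints to bound the multipliers, and show by sampling that a bounded multiplier can be replaced by an average of a few simple ones. For fixed multipliers, what remains is a tractable linear program.

We apply this scheme to the constraints that tie a bidder's future utility to her current report. A small initial credit supplies the slack, and fixed multipliers leave a static auction problem in each period. The algorithm of~\cite{phi} enumerates tuples of multipliers, which takes time exponential in the number of players. Our problem is exponentially large but convex, so we can select the multipliers greedily. Their number depends only on $\epsilon$, which is what makes the solution computable at a given history.

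Two further steps are needed. First, heavy tails can make welfare far larger than revenue. We show that, while a bidder's remaining surplus is that large, her reports can be left out of the state altogether. Second, we round an approximate solution to an auction whose incentive and participation constraints hold exactly.

\subsection{Related Works}

\paragraph{Dynamic Auctions}
The linear program of~\cite{pppr} is polynomial when the numbers of bidders and periods are both constant. The dynamic programs of~\cite{adh,bank} handle one bidder and many periods, and the characterization in~\cite{adh} extends to several bidders. The closest work is that of Mirrokni et al.~\cite{vw}, who describe optimal dynamic auctions through Lagrangian virtual values and obtain a fully polynomial scheme for a fixed number of bidders. For any number of bidders, Mirrokni et al.~\cite{nc} obtain one fifth of the optimum. These last two works require truthfulness against every \emph{current} bid of the opponents. We use the Bayesian notion, so our benchmark is at least as large as theirs and our incentive guarantee is weaker.

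\paragraph{Techniques}
Proposition~\ref{prop:bank} is a variant of the promised-utility characterizations in~\cite{adh,bank}. Repaying a bidder with future allocation probability also appears in~\cite{pppr,adh}. Separating ordinary from extreme values follows the core--tail method~\cite{bilw}, and scaling down single-bidder mechanisms follows~\cite{alaei}. The greedy selection is the Frank--Wolfe method~\cite{fw,jaggi}. Nested simulation of bounded depth is used in~\cite{kmn,cg} for planning and optimal stopping. Making a report exchangeable with fresh samples to obtain exact incentives is an idea from~\cite{hkm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic Auctions}

There are $n$ bidders and $T$ periods, with one item per period. At the start of period $t$, bidder $i$ learns her value $v_{it}\ge0$. All values are independent. The instance $I$ lists their distributions, each with at most $L$ support points and rational data. We count a draw from an explicit rational distribution as a polynomial-time step.

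Let $h_t$ be the history of values, or of reports, through period $t$. An auction specifies allocation probabilities $x_{it}(h_t)\ge 0$ with $\sum_i x_{it}\le1$, and real payments $p_{it}(h_t)$. Bidder $i$'s total utility is $U_i(h_T):=\sum_t(v_{it}x_{it}-p_{it})$. Her \emph{interim rule} after $h_{t-1}$ is $X_{it}(v):=\E[x_{it}\mid h_{t-1},v_{it}=v]$.

\begin{definition}[Admissible auctions]
An auction is \emph{ex-post individually rational} (IR) if $U_i\ge0$ for every bidder and history. It is \emph{Bayesian incentive compatible} (BIC) if, for all $i,t,h_{t-1}$, the function $m(v):=\E[U_i\mid h_{t-1},v_{it}=v]$ satisfies
\begin{equation}\label{eq:ic}
m(v)\ge m(v')+(v-v')X_{it}(v')\quad\text{for all support points }v,v'.
\end{equation}
It is \emph{admissible} if both hold. We let $\OPT$ be the largest expected revenue of an admissible auction.
\end{definition}

The right-hand side of~\eqref{eq:ic} is the utility of misreporting once and being truthful afterwards. By backward induction, longer deviations do not help either. Internal randomness does not increase $\OPT$, since both conditions survive averaging over it.

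The revenue equals $\E\sum_{i,t}v_{it}X_{it}-\sum_i\E U_i$. Conversely, any implementable interim rules and functions $U_i$ satisfying IR and BIC define an auction: each winner pays her bid, and bidder $i$ receives a rebate $U_i$ at the end. A truthful bidder then has nonnegative utility in every period, for every outcome of the lotteries. Hence we only specify pairs $(X,U)$.

We use the following known result~\cite{border,cdw}. Interim rules $(X_i)_i$ for one item are \emph{feasible}, that is, induced by some allocation rule, if and only if
\begin{equation}\label{eq:border}
\sum_i\E[X_i(v_i);\,v_i\in A_i]\le1-\prod_i\bigl(1-\Pr[v_i\in A_i]\bigr)\quad\text{for all sets }A_1,\dots,A_n.
\end{equation}
One can optimize linear functions over this polytope, with polynomially many additional linear constraints, and implement any feasible point, in polynomial time.

\subsection{Thresholds and Scales}

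Assume that $\epsilon$ is small and $1/\epsilon$ is an integer. Let $K:=\epsilon^{-2}$ and $\delta:=\epsilon^5$. The notation $O(\cdot)$ hides absolute constants, and it suffices to obtain revenue $(1-O(\epsilon))\OPT$.

For $a>0$, let $\tau_t(a)$ be the largest $y>0$ with $\sum_i\Pr[v_{it}\ge y]\ge a$, or $0$ if there is none. Thus $\sum_i\Pr[v_{it}>\tau_t(a)]\le a$. Set $\tau_t:=\tau_t(K)$ and $\tau_t^+:=\tau_t(\epsilon^2/2)$. A value is \emph{eligible} if it exceeds $\tau_t$, and \emph{top} if it exceeds $\tau_t^+$. Define
\begin{gather*}
w_{it}:=(v_{it}-\tau_t)^+,\qquad q_{it}:=\Pr[w_{it}>0],\qquad r_{it}:=\max_{p\ge 0} p\Pr[w_{it}\ge p],\\
S_{it}:=\sum_{t'>t}\E w_{it'},\qquad \mu_{it}:=\E\min(w_{it},S_{it}),\qquad
R_i:=\sum_t\bigl(r_{it}+\mu_{it}+\tau_t^+q_{it}\bigr).
\end{gather*}
Here $S_{it}$ is the bidder's remaining surplus and $R_i$ is her \emph{scale}. Since $\E w_{it}\le Lr_{it}$, we have $S_{i0}\le LR_i$. The next lemma shows that we can afford an error of $O(\delta)R_i$ for every bidder.

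\begin{lemma}\label{lem:scale}
It holds that $\sum_iR_i=O(\epsilon^{-4})\OPT$.
\end{lemma}

The \emph{net revenue} of an auction is $\Net:=\E\sum_{i,t}(v_{it}-\tau_t)X_{it}-\sum_i\E U_i$, so its revenue is at most $\Net+\sum_t\tau_t$. Intuitively, the seller can always dispose of an item at price $\tau_t$, and top values are too rare to compete with anything. Formally:

\begin{lemma}\label{lem:supply}
(a) An admissible auction can be turned, with polynomial overhead, into an admissible auction with revenue at least $(1-\epsilon)(\Net+\sum_t\tau_t)$.

(b) Let $X$ be feasible in period $t$. If $0\le X'\le(1-\epsilon)X$ on non-top values and $0\le X'\le1-\epsilon$ on top values, then $X'$ is feasible.
\end{lemma}

\subsection{Rents and Own Noise}

Extend an interim rule $X$ to a right-continuous step function that is zero below the support. Its \emph{rent}, \emph{expected rent} and \emph{net payment} are
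\[
u[X](v):=\int_0^vX(y)\,dy,\qquad c[X]:=\E\,u[X](v_{it}),\qquad \pi[X](v):=(v-\tau_t)X(v)-u[X](v).
\]
All three are linear in $X$. Call $X\ge 0$ \emph{standard} if it is nondecreasing and vanishes on ineligible values. A standard rule is a nonnegative combination of posted prices. Hence, if $X\le B$ is standard, then $u[X]$ satisfies~\eqref{eq:ic}, $0\le u[X]\le Bw_{it}$, the function $\pi[X]$ is nonnegative and nondecreasing, and $\E\pi[X]\le Br_{it}$.

Let $\mathcal P_t$ be the polytope of feasible profiles of standard rules in period $t$. When the rule is clear, we write $u_{it},c_{it},\pi_{it}$, with $u_{it}$ and $\pi_{it}$ evaluated at $v_{it}$.

Finally, the \emph{own noise} of a function $f(h_T)$ for bidder $i$ is
\[
\Pi_if:=\sum_t\bigl(\E[f\mid h_{t-1},v_{it}]-\E[f\mid h_{t-1}]\bigr).
\]
The summands are martingale differences, and $\Pi_i$ is an orthogonal projection for the norm $\|f\|:=(\E f^2)^{1/2}$. We have $\Pi_if=0$ exactly when no report of bidder $i$ changes the conditional expectation of $f$.

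\section{Challenges of Auctions with Many Bidders}\label{sec:chall}

We first put an optimal auction in a convenient form.

\begin{proposition}\label{prop:bank}
There are rules $X_t(h_{t-1})\in\mathcal P_t$ and balances $M_{it}(h_t)\in[0,S_{it}]$, $0\le t\le T$, such that the \emph{deposits}
\[
k_{it}:=\E[M_{it}\mid h_{t-1},v_{it}]-M_{i,t-1}+c_{it}
\]
satisfy $k_{it}\le u_{it}$. Moreover, $M_{i,t-1}\ge c_{it}$ and
\[
\OPT\le\sum_t\tau_t+\sum_{i,t}\E[\pi_{it}+k_{it}].
\]
\end{proposition}

Intuitively, the seller collects the static payment and keeps part of the rent as a deposit. She returns the deposits later as expected rents $c_{it}$. Since $M_{iT}=0$, the total $\sum_t(c_{it}-k_{it})$ has no own noise. This is the constraint that we will price.

It has to be enforced at exponentially many histories. Moreover, enforcing it up to a small fraction of the welfare is not enough, as the following example shows.

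\begin{example}
Let $n=T=1$, with values $1,2,\dots,2^{L-1}$ and $\Pr[v\ge2^a]=2^{-a-1}$ for $a\ge1$. Price $1$ earns $1$, and every higher price earns at most $1/2$. An auction earning $3/4$ must serve value $1$ with probability at least $1/2$, and so it leaves expected utility at least $(L-1)/8$. Its revenue is the difference of two terms that are $\Omega(L)$ times larger.
\end{example}

\section{Computing Near-Optimal Solutions Efficiently}\label{sec:opt}

In Section~\ref{sec:relax}, we define a relaxation in which errors are measured against $R_i$. In Section~\ref{sec:alg}, we solve it with constantly many multipliers.

Bidders with $R_i=0$ have no eligible values, and we set their rules and utilities to zero. When discussing one of the other bidders, \emph{we drop her index and measure money in units of $R_i$}. In particular, $\sum_t(r_t+\mu_t+\tau_t^+q_t)=1$.

\subsection{The Lagrangian Relaxation}\label{sec:relax}

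By the pigeonhole principle, there is $H\in\{\delta^{-2a}:0\le a<1/\delta\}$ such that the periods with $H<S_t<H/\delta^2$ have total $\mu_t$ at most $\delta$. Let $t^*$ be the first period with $S_t\le H$. For this bidder, a period is \emph{late} if $t\ge t^*$, and \emph{early} otherwise. An early period is \emph{saving} if $S_t\ge H/\delta^2$. Set
\[
\Gamma:=(H/\delta)^{10},\qquad\Lambda:=16H/\delta,\qquad\eta:=\delta^3/\Lambda^2.
\]
A value $v_{it}$ is \emph{recorded} if period $t$ is late for bidder $i$.

\begin{definition}
A \emph{solution} $z$ consists of rules $X_t(h_{t-1})\in\mathcal P_t$ and, for every bidder, a \emph{cash} amount $Y(h_T)\in[0,\Gamma^5]$. All these functions depend only on recorded values.
\end{definition}

Let $\Gamma_t:=\Gamma$ in late periods and $\Gamma_t:=S_t/\delta$ in saving periods. Let $\one$ be the indicator of top values. For a solution, define
\begin{align*}
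\tilde u_t&:=u[X_t]\bigl(\min(v_t,\tau_t+\Gamma_t)\bigr),&
d_t&:=c[(1+\epsilon-X_t)\one],\\
G&:=Y+\sum_{t>t^*}c_t-\sum_{t\ge t^*}\tilde u_t,&
C_t&:=\E\Bigl[\sum_{t<t'\le t^*}d_{t'}\Bigm|h_{t-1}\Bigr].
\end{align*}
In late periods, the truncated rent $\tilde u_t$ is deposited, and we ask that $G$ have little own noise. In saving periods, a deposit will be repaid by raising the allocation of future top values, and $C_t$ is the rent that can be delivered in this way.

We note three bounds. Since $c[\one]$ is the rent from posting the lowest top value as a price (or zero if there is none), $0\le\E w_t-c[\one]\le\tau_t^+q_t+r_t$. These differences sum to at most $1$. Hence, for saving $t$,
\begin{equation}\label{eq:cap}
\sum_{t<t'\le t^*}c_{t'}[\one]\ge S_t-H-1\ge S_t/2,
\qquad\text{and}\qquad
\epsilon S_t/2\le\sum_{t<t'\le t^*}d_{t'}\le2S_t.
\end{equation}
Also, $\Pr[w_{t^*}>y]\le1/y$ gives
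\begin{equation}\label{eq:late}
\sum_{t\ge t^*}\E\min(w_t,\Gamma)\le1+\ln\Gamma+H\le\Lambda-4.
\end{equation}

The multipliers are $\lambda=(\alpha,Z)$. Here $\alpha_t(h_{t-1},v_t)\in[0,1]$ for saving $t$, and $Z$ lies in the range of $\Pi$. With $\sigma_t:=\epsilon\delta S_t$, the bidder's regularized Lagrangian is
\[
\Lag(z;\lambda):=\E\Bigl[\sum_t\pi_t+\sum_{t\text{ saving}}\Bigl((1-\alpha_t)\tilde u_t+\alpha_tC_t+\frac{\sigma_t}{2}\alpha_t^2\Bigr)+\sum_{t\ge t^*}\tilde u_t-Y+ZG+\frac\eta4Z^2\Bigr].
\]
It is affine in $z$. It is minimized by the multipliers $\lambda(z)$ in which $\alpha_t$ is $(\tilde u_t-C_t)/\sigma_t$ clipped to $[0,1]$, and $Z=-2\Pi G/\eta$. Writing $\varphi_t(y):=\max_{\alpha\in[0,1]}(\alpha y-\sigma_t\alpha^2/2)$, the minimum is
\[
F(z):=\E\Bigl[\sum_t\pi_t+\sum_{t\text{ saving}}\bigl(\tilde u_t-\varphi_t(\tilde u_t-C_t)\bigr)+\sum_{t\ge t^*}\tilde u_t-Y\Bigr]-\frac{\|\Pi G\|^2}{\eta}.
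\]

Call $v_t$ \emph{large} if $w_t>\epsilon S_t/2$. This has probability at most $2r_t/(\epsilon S_t)$. For other values, \eqref{eq:cap} gives $\tilde u_t\le C_t$, so the term $\varphi_t$ vanishes for every solution. Since $y^+-\sigma_t/2\le\varphi_t(y)\le y^+$, it follows that
\begin{equation}\label{eq:smooth}
0\le\sum_{t\text{ saving}}\E\bigl[\tilde u_t-\varphi_t(\tilde u_t-C_t)-\min(\tilde u_t,C_t)\bigr]\le\delta.
\end{equation}

The overall objective is $\Phi(z):=\sum_iR_iF_i(z)$. It nearly dominates the optimal net revenue, although solutions ignore all early values.

\begin{lemma}\label{lem:bench}
It holds that $\max_z\Phi(z)\ge\OPT-\sum_t\tau_t-O(\delta)\sum_iR_i$.
\end{lemma}

\subsection{Constantly Many Multipliers Suffice}\label{sec:alg}

The multipliers $\lambda(z)$ are bounded in terms of $\epsilon$ alone, and they describe $F$ well near $z$. Formally:

\begin{lemma}\label{lem:curv}
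Every solution has $\|G\|=O(\Gamma^5)$, and hence $\|Z\|=O(\Gamma^5/\eta)$ in $\lambda(z)$. Moreover, for all solutions $z,z'$ and $\gamma\in[0,1]$,
\[
F\bigl((1-\gamma)z+\gamma z'\bigr)\ge(1-\gamma)F(z)+\gamma\Lag(z';\lambda(z))-\gamma^2\,O(\Gamma^{10}/\eta).
\]
\end{lemma}

\begin{proof}
We have $Y\le\Gamma^5$ and $\sum_{t>t^*}c_t\le H$. By independence and~\eqref{eq:late}, $\sum_{t\ge t^*}\min(w_t,\Gamma)$ has second moment at most $\Lambda^2+\Gamma\Lambda$. This bounds $\|G\|$.

The first two terms on the right-hand side form the tangent of $F$ at $z$, so it remains to bound the second-order error. The penalty contributes at most $\gamma^2\|G(z')-G(z)\|^2/\eta$. The derivative of $\varphi_t$ is $1/\sigma_t$-Lipschitz, its argument changes by at most $3\gamma S_t/\delta$, and only large values matter. So these terms contribute at most
\[
\sum_t\frac{2r_t}{\epsilon S_t}\cdot\frac{(3\gamma S_t/\delta)^2}{2\sigma_t}\le\frac{9\gamma^2}{\epsilon^2\delta^3}.\qedhere
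\]
\end{proof}

\begin{theorem}\label{thm:fw}
Fix any inverse-polynomial failure probability. Polynomially many samples of the values determine a solution $z$ that can be evaluated at any history in polynomial time and that, except with this probability, satisfies $\Phi(z)\ge\max\Phi-O(\delta)\sum_iR_i$.
\end{theorem}

\begin{proof}
Let $R:=\sum_iR_i$. Let $B=2^{\mathrm{poly}(1/\epsilon)}$ bound $\Lambda$ and the coefficient of $\gamma^2$ in Lemma~\ref{lem:curv}, for all bidders. Set $\gamma:=\delta/B$ and start from $z^0=0$. In round $j$, find a solution $y^j$ that maximizes $\sum_iR_i\Lag_i(\cdot\,;\lambda_i(z^j))$ within $\delta R$, and set $z^{j+1}:=(1-\gamma)z^j+\gamma y^j$.

Since $\Lag_i\ge F_i$, Lemma~\ref{lem:curv} gives
\[
\max\Phi-\Phi(z^{j+1})\le(1-\gamma)\bigl(\max\Phi-\Phi(z^j)\bigr)+2\gamma\delta R.
\]
We have $\Phi(z^0)=0$, and $F_i\le2\Lambda$ by~\eqref{eq:late} and~\eqref{eq:smooth}. Thus $O(\gamma^{-1}\ln(B/\delta))$ rounds suffice, a number that depends only on $\epsilon$.

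It remains to evaluate $y^j$. Write $Z_{t-1}:=\E[Z\mid h_{t-1}]$ and $Z_{t-1/2}:=\E[Z\mid h_{t-1},v_t]$. Up to a constant, $\Lag$ equals $\E[(Z-1)Y]+\sum_t\E\,g_t$, where
\begin{align*}
g_t:={}&\E_{v_t}\Bigl[\pi_t+\mathbf 1_{t\text{ saving}}(1-\alpha_t)\tilde u_t+\mathbf 1_{t\ge t^*}(1-Z_{t-1/2})\tilde u_t\Bigr]\\
&+\mathbf 1_{t\le t^*}\,d_t\sum_{t'<t,\ t'\text{ saving}}\E_{v_{t'}}[\alpha_{t'}]+\mathbf 1_{t>t^*}Z_{t-1}c_t.
\end{align*}
The function $g_t$ is affine in $X_t(h_{t-1})$, with coefficients that depend only on the recorded part of $h_{t-1}$. So a best response solves one linear program over $\mathcal P_t$ at each history, with ties broken deterministically. It sets $Y=\Gamma^5$ if $Z>1$, and $Y=0$ otherwise.

All the multipliers needed at a history are explicit functions of $z^j$ along that history and of the quantities $C_t$, $\E[G\mid h_{t-1}]$ and $\E[G\mid h_{t-1},v_t=v]$ along it. Errors of at most $\zeta$ in these quantities change $\Lag$ by at most $\zeta\cdot\mathrm{poly}(|I|)$, uniformly over solutions. Indeed, $\sigma_t\ge1$, each $Z_{t-1}$ or $Z_{t-1/2}$ is $2/\eta$ times a sum of at most $2T$ conditional expectations, and $c_t,d_t,\E_{v_t}\tilde u_t\le2L$. Hence an inverse-polynomial $\zeta$ suffices.

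In round $j$, we draw and store $J$ independent copies of the whole array of values. We estimate each conditional expectation by completing the given prefix with each copy and averaging. The estimates depend only on recorded values. The averaged quantities are polynomially bounded, and $z^j$ is independent of the new copies. There are at most $L^{nT}\mathrm{poly}(|I|)$ quantities to estimate. By Hoeffding's inequality and a union bound, a polynomial $J$ makes all of them accurate with the required probability.

One evaluation of $z^{j+1}$ therefore takes polynomially many evaluations of $z^j$. The recursion has constant depth.
\end{proof}

\section{From Solutions to Exact Auctions}\label{sec:round}

A solution satisfies the incentive constraints only approximately. We repair it one bidder at a time, through the following intermediate object.

\begin{definition}
A \emph{plan} for a bidder consists of standard rules $X_t^+(h_{t-1})$, deposits $k_t(h_{t-1},v_t)\in[0,u_t^+]$ that are nondecreasing in $v_t$, and cash $Y(h_T)\ge0$. Here $u_t^+,c_t^+,\pi_t^+$ refer to $X_t^+$. We require
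\[
\E\Bigl[\sum_{t'\ge t}(\pi^+_{t'}+k_{t'})\Bigm|h_{t-1}\Bigr]\le\Lambda\quad\text{for all }t,h_{t-1}.
\]
Its \emph{value} is $\mathrm{val}:=\E[\sum_t(\pi_t^++k_t)-Y]$, and its \emph{reserve} is $G^+:=Y+\sum_t(c_t^+-k_t)$.
\end{definition}

The next lemma implements the saving periods. Each deposit buys the bidder a share of the unused allocation to her future top values. This creates essentially no own noise, because the solution does not depend on her early reports.

\begin{lemma}\label{lem:plan}
A solution $z$ that can be evaluated in polynomial time yields plans that can be evaluated in polynomial time and have polynomially bounded reserves. At every history, every profile of nonnegative rules below $(1-2\epsilon)X_t^+$ is feasible. Except with any given inverse-polynomial probability, every bidder has
\[
\mathrm{val}\ge F(z)+\|\Pi G\|^2/\eta-O(\delta)\qquad\text{and}\qquad\|\Pi G^+\|\le\|\Pi G\|+\delta^2/\Lambda.
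\]
\end{lemma}

Next, we give the bidder an extra credit of $\delta$ and follow the plan until her balance reaches zero. Each update preserves the expected balance exactly. If the reserve has little own noise, the credit is rarely exhausted.

\begin{lemma}\label{lem:round}
Consider a plan that can be evaluated in polynomial time and has a polynomially bounded reserve. In polynomial time, one can run randomized interim rules $0\le X_t'\le X_t^+$ and a rebate that satisfy IR and BIC exactly, conditionally on all past reports and coins. The bidder's contribution to the net revenue is at least
\[
\mathrm{val}-O(\delta)-O(\Lambda/\delta)\|\Pi G^+\|,
\]
and it is always at least $-\mathrm{poly}(|I|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:fw}, Lemma~\ref{lem:plan} and Lemma~\ref{lem:round}. By the inequality of arithmetic and geometric means,
\[
O(\Lambda/\delta)\|\Pi G\|\le\|\Pi G\|^2/\eta+O(\eta\Lambda^2/\delta^2)=\|\Pi G\|^2/\eta+O(\delta).
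\]
So, when the sampling succeeds, bidder $i$ contributes at least $R_i(F_i(z)-O(\delta))$. A small enough failure probability costs only another $\delta\sum_iR_i$ in expectation. By Lemmas~\ref{lem:bench} and~\ref{lem:scale}, the expected net revenue is at least $(1-O(\epsilon))\OPT-\sum_t\tau_t$.

Multiply all interim rules and rebates by $1-2\epsilon$. This makes the rules feasible and preserves IR and BIC, whether or not the sampling succeeded. Lemma~\ref{lem:supply}(a) then gives revenue $(1-O(\epsilon))\OPT$.
\end{proof}

\section{Discussion and Open Problems}

Theorem~\ref{thm:main} removes the exponential dependence on the number of bidders, with exact constraints and a multiplicative guarantee. Its running time is $|I|^{f(\epsilon)}$ with $f(\epsilon)=2^{\mathrm{poly}(1/\epsilon)}$, so it is a complexity result rather than a practical method. The following question remains.

\begin{definition}[Open Problem]
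Run an admissible auction with revenue at least $(1-\epsilon)\OPT$ in time polynomial in $|I|$ and $1/\epsilon$.
\end{definition}

Our method cannot achieve this directly, since every additional round multiplies the evaluation time by a polynomial. We also leave open the stronger incentive notion of~\cite{vw,nc}. There, the multipliers of a bidder depend on the current bids of her opponents, and a best response is no longer a linear program over interim rules.

\begin{thebibliography}{99}
\bibitem{alaei} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. FOCS, 2011.
\bibitem{adh} I. Ashlagi, C. Daskalakis, N. Haghpanah. Sequential mechanisms with ex-post participation guarantees. EC, 2016.
\bibitem{bilw} M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. FOCS, 2014.
\bibitem{phi} M. Bernasconi, M. Castiglioni, A. Marchesi, F. Trov\`o, N. Gatti. Constrained Phi-equilibria. ICML, 2023.
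\bibitem{border} K. C. Border. Reduced form auctions revisited. Economic Theory, 2007.
\bibitem{cdw} Y. Cai, C. Daskalakis, S. M. Weinberg. A constructive approach to reduced-form auctions with applications to multi-item mechanism design. arXiv:1112.4572.
\bibitem{cg} Y. Chen, D. A. Goldberg. Beating the curse of dimensionality in options pricing and optimal stopping. Preprint, 2018.
\bibitem{fw} M. Frank, P. Wolfe. An algorithm for quadratic programming. Naval Research Logistics Quarterly, 1956.
\bibitem{hkm} J. Hartline, R. Kleinberg, A. Malekian. Bayesian incentive compatibility via matchings. SODA, 2011.
\bibitem{jaggi} M. Jaggi. Revisiting Frank--Wolfe: Projection-free sparse convex optimization. ICML, 2013.
\bibitem{kmn} M. Kearns, Y. Mansour, A. Y. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. Machine Learning, 2002.
\bibitem{bank} V. Mirrokni, R. Paes Leme, P. Tang, S. Zuo. Optimal dynamic mechanisms with ex-post IR via bank accounts. Preprint, 2016.
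\bibitem{vw} V. Mirrokni, R. Paes Leme, P. Tang, S. Zuo. Optimal dynamic auctions are virtual welfare maximizers. AAAI, 2019.
\bibitem{nc} V. Mirrokni, R. Paes Leme, P. Tang, S. Zuo. Non-clairvoyant dynamic mechanism design. Econometrica, 2020.
\bibitem{mye} R. B. Myerson. Optimal auction design. Mathematics of Operations Research, 1981.
\bibitem{pppr} C. Papadimitriou, G. Pierrakos, A. Psomas, A. Rubinstein. On the complexity of dynamic mechanism design. SODA, 2016.
\bibitem{str} V. Strassen. The existence of probability measures with given marginals. Annals of Mathematical Statistics, 1965.
\end{thebibliography}

\appendix

\section{Proofs Omitted from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
If $\tau_t^+>0$,  posting this price sells the item with probability at least $1-e^{-\epsilon^2/2}\ge\epsilon^2/3$. Since $\sum_iq_{it}\le K$, we get $\sum_{i,t}\tau_t^+q_{it}\le3K\epsilon^{-2}\OPT$.

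Interim rules that vanish on ineligible values and are at most $1/(2K)$ are feasible. Indeed, in~\eqref{eq:border} we may take sets of eligible values, with total probability $a\le K$, and $1-e^{-a}\ge a/(2K)$. So any admissible single-bidder mechanisms that serve only eligible values can be run together after scaling by $1/(2K)$. Posted prices then show that $\sum_{i,t}r_{it}\le2K\OPT$. It remains to give a single-bidder mechanism of this kind with revenue at least $\sum_t\mu_t/12$.

Set $\theta_0:=0$. In period $t$, serve eligible values with probability $(1+\theta_{t-1})/2$, and define
\[
k_t:=(1-\theta_{t-1})\min(w_t,S_t)/2,\qquad\theta_t:=\theta_{t-1}+2k_t/S_t\in[0,1],
\]
reading $0/0$ as $0$. Let $U:=\sum_t\bigl((1+\theta_{t-1})w_t/2-k_t\bigr)\ge0$. By backward induction, the terms after period $t$ have conditional mean $(1+\theta_t)S_t/2$. The payment $k_t$ is thus exactly offset by the increase in $\theta$. So $m(v)$ equals $(1+\theta_{t-1})(v-\tau_t)^+/2$ plus a constant, and BIC holds.

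The revenue is at least $\E\sum_tk_t=\frac12\sum_t\mu_t\prod_{t'<t}(1-\mu_{t'}/S_{t'})$. Let $t^\circ$ be the first period at which $\sum_{t\le t^\circ}\mu_t/S_t>1/2$, or $T$ if there is none. The revenue is at least $\frac14\sum_{t\le t^\circ}\mu_t$. Also, $\sum_{t>t^\circ}\mu_t\le S_{t^\circ}\le2\sum_{t\le t^\circ}\mu_t$, because $S_t$ is nonincreasing. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:supply}]
(a) At the start, set each bidder aside independently with probability $\epsilon$. Run the given auction with the reports of these bidders replaced by fresh draws from their distributions, and void the sales and payments of the simulated bidders. Whenever the auction allocates item $t$ to nobody, offer it at price $\tau_t$ to the bidders set aside, in a fixed order. Their reports affect nothing else, so the result is admissible.

Let $a_t$ be the probability that the given auction allocates item $t$. The run of that auction is independent of who is set aside and of their true values. Its real participants therefore pay $(1-\epsilon)(\Net+\sum_t\tau_ta_t)$ in expectation. If $\tau_t>0$, an offered item sells with probability at least $1-e^{-\epsilon K}\ge1-\epsilon$. This adds at least $(1-\epsilon)\sum_t\tau_t(1-a_t)$.

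(b) Fix sets $A_i$ with total probability $a$, and let $\beta$ be the right-hand side of~\eqref{eq:border}. If $a\le\epsilon$, the left-hand side for $X'$ is at most $(1-\epsilon)a\le a-a^2/2\le\beta$. Otherwise $\beta\ge\epsilon/2$, and the left-hand side is at most $(1-\epsilon)\beta+\epsilon^2/2\le\beta$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:chall}}

\begin{proof}[Proof of Proposition~\ref{prop:bank}]
For $b\in\mathbb R^n_{\ge0}$, let $V_t(b)$ be the maximum of $\E\sum_{i,\,t'>t}(v_{it'}-\tau_{t'})X_{it'}$ over admissible auctions for the periods after $t$ with $\E U_i=b_i$. Set $V_T:=0$. As the value of a linear program, $V_t$ is concave. It is nondecreasing, since constants can be added to $U$. Moreover,
\[
\OPT\le\sum_t\tau_t+\max_b\Bigl(V_0(b)-\sum_ib_i\Bigr),\qquad
V_{t-1}(b)=\max\E\Bigl[\sum_i(v_{it}-\tau_t)X_{it}+V_t(b')\Bigr].
\]
The last maximum is over feasible $X_t$ and functions $b'\ge0$ of the period-$t$ values such that $\E b'=b$ and each $m_i(v):=\E[b'_i\mid v_{it}=v]$ satisfies~\eqref{eq:ic}.

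\emph{Minimal rents suffice.} Take a maximizer. Its rules are nondecreasing by~\eqref{eq:ic}. Setting them to zero on ineligible values gives $X^\circ\in\mathcal P_t$ and does not lower the objective. Put $g_i:=b_i+u[X_i^\circ]-c[X_i^\circ]$. The function $g_i$ is nondecreasing. By~\eqref{eq:ic}, $m_i-g_i$ is nondecreasing too, and it has mean zero. Hence, for every differentiable convex $\psi$,
\[
\E\psi(m_i)-\E\psi(g_i)\ge\E[\psi'(g_i)(m_i-g_i)]\ge0.
\]
By Strassen's theorem~\cite{str}, two random variables ordered in this way admit a martingale coupling. So there is a coupling of $v_{it}$ with a copy $v'_{it}$ such that $\E[m_i(v'_{it})\mid v_{it}]=g_i(v_{it})$.

Apply these couplings independently across bidders, and let $b''(v):=\E[b'(v')\mid v]\ge0$. Then $\E[b_i''\mid v_{it}]=g_i$, and $\E V_t(b'')\ge\E V_t(b')$ by concavity. So the maximum is attained with $X_t\in\mathcal P_t$ and
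\begin{equation}\label{eq:minimal}
\E[b_i'\mid v_{it}]=b_i+u_{it}-c_{it}.
\end{equation}

\emph{Balances can be capped.} By induction, $V_t(b)$ is attained with standard rules in all periods. With such rules, $\sum_{t'>t}c_{it'}\le S_{it}$ on every history. If $b_i\ge S_{it}$, we may replace $U_i$ by $S_{it}+\sum_{t'>t}(u_{it'}-c_{it'})\ge0$, which preserves BIC. Hence replacing every $b_i$ by $\min(b_i,S_{it})$ leaves $V_t(b)$ unchanged.

Choose $M_0$ to maximize $V_0(b)-\sum_ib_i$, with $M_{i0}\le S_{i0}$. Given $M_{t-1}$, take a maximizer satisfying~\eqref{eq:minimal}, and set $M_{it}:=\min(b_i',S_{it})$. Then $k_{it}\le u_{it}$. Evaluating~\eqref{eq:minimal} at the lowest value gives $M_{i,t-1}\ge c_{it}$. Finally, $M_{iT}=0$ gives $M_{i0}=\E\sum_t(c_{it}-k_{it})$, so $V_0(M_0)-\sum_iM_{i0}=\sum_{i,t}\E[\pi_{it}+k_{it}]$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:opt}}

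\begin{proof}[Proof of Lemma~\ref{lem:bench}]
Take $(X,M,k)$ from Proposition~\ref{prop:bank}, and fix a bidder. For now, let $\tilde u_t,d_t,C_t,G,F$ be defined by the same formulas for rules and cash that depend on the full history. We construct $Y$ such that $F\ge\sum_t\E[\pi_t+k_t]-O(\delta)$. The proposition gives
\begin{equation}\label{eq:kbound}
k_t\le S_t-(M_{t-1}-c_t)\qquad\text{and}\qquad k_t\le\min(w_t,S_t).
\end{equation}

\emph{Early periods.} By the choice of $H$, the early periods that are not saving have total expected deposit at most $\delta$. Let $t$ be saving. Since $M_T=0$ and $\sum_t\mu_t\le1$,
\[
M_{t-1}=\E\Bigl[\sum_{t'\ge t}(c_{t'}-k_{t'})\Bigm|h_{t-1}\Bigr]\ge c_t+\E\Bigl[\sum_{t'>t}c_{t'}\Bigm|h_{t-1}\Bigr]-1.
\]
Thus $k_t\le1+\E[\sum_{t'>t}(\E w_{t'}-c_{t'})\mid h_{t-1}]$. The terms with $t'>t^*$ total at most $H$. For the other terms,
\[
\E w_{t'}-c_{t'}\le\bigl(\E w_{t'}-c_{t'}[\one]\bigr)+d_{t'}-\epsilon\,c_{t'}[\one].
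\]
By~\eqref{eq:cap} and $S_t\ge H/\delta^2$, we obtain $k_t\le C_t+H+2-\epsilon S_t/2\le C_t$.

Since $\tilde u_t=u_t$ unless $w_t>\Gamma_t$, it follows that $k_t\le\min(\tilde u_t,C_t)+S_t\mathbf 1_{w_t>\Gamma_t}$. The last term has mean at most $\delta r_t$. By~\eqref{eq:smooth}, the saving terms of $F$ cover the deposits of the saving periods up to $\delta$.

\emph{Late periods.} Let $M^\circ:=\min(M_{t^*-1}-c_{t^*},S_{t^*})$, and redefine $k_{t^*}:=\E[M_{t^*}\mid h_{t^*-1},v_{t^*}]-M^\circ$. This can only increase $k_{t^*}$. If it changes, then $M^\circ=S_{t^*}$ and the new value is nonpositive. So all late deposits satisfy $k_t\le u_t$ and $|k_t|\le H$. With $N_t:=M_t-\E[M_t\mid h_{t-1},v_t]$, telescoping gives
\begin{equation}\label{eq:tele}
\sum_{t>t^*}c_t-\sum_{t\ge t^*}k_t=M^\circ+\sum_{t\ge t^*}N_t.
\end{equation}
Let $\Pi^{\rm late}$ be the projection formed by the summands of $\Pi$ with $t\ge t^*$. It annihilates the right-hand side of~\eqref{eq:tele}.

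For late $t$, put $y_t:=(\tilde u_t-k_t)^+$ and $e_t:=(k_t-\tilde u_t)^+$. We have $e_t\le H\mathbf 1_{w_t>\Gamma}$, and these indicators are independent with total mean at most $1/\Gamma$. Hence $\|\sum_te_t\|\le2H/\sqrt\Gamma$.

Next, $y_t\le2\Gamma$ and $y_t=\tilde u_t-k_t+e_t$. Also, $-\E[\sum_{t'>t}k_{t'}\mid h_t]\le M_t\le H$ for late $t$. With~\eqref{eq:late}, this gives $\E[\sum_{t'\ge t}y_{t'}\mid h_t]\le3\Gamma$. Let $Y^\circ:=\sum_ty_t$. Bounding $(Y^\circ)^3$ by $6\sum_{t_1\le t_2\le t_3}y_{t_1}y_{t_2}y_{t_3}$ and conditioning successively, we get $\E(Y^\circ)^3\le6(3\Gamma)^3$.

Set $Y:=\min(Y^\circ,\Gamma^5)$, so that $\|Y^\circ-Y\|^2\le\E(Y^\circ)^3/\Gamma^5=O(\Gamma^{-2})$. Then
\[
G=\Bigl(\sum_{t>t^*}c_t-\sum_{t\ge t^*}k_t\Bigr)+\sum_te_t-(Y^\circ-Y).
\]
Therefore $\|\Pi^{\rm late}G\|^2/\eta=O(H^2/(\eta\Gamma))=O(\delta)$. Moreover, $\E[\sum_{t\ge t^*}\tilde u_t-Y]\ge\E\sum_{t\ge t^*}k_t-H/\Gamma$. This proves the desired bound on $F$, with $\Pi^{\rm late}$ in place of $\Pi$.

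\emph{Forgetting early values.} Replace each $X_t(h_{t-1})$ and $Y(h_T)$ by its average over all unrecorded values in its argument. The result is a solution, because $\mathcal P_t$ is convex. By linearity and independence, $C_t$, $G$ and the functions $\pi_t(\cdot)$ and $\tilde u_t(\cdot)$ are replaced by their averages. The early summands of $\Pi G$ become zero, and the late ones are averaged. Since $\varphi_t$ and the squared norm are convex, Jensen's inequality preserves the bound. Summing over bidders and applying Proposition~\ref{prop:bank} completes the proof.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:round}}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Estimate $C_t$ by $\hat C_t$ from stored samples, as in Theorem~\ref{thm:fw}. By~\eqref{eq:cap}, we always have $\hat C_t\in[\epsilon S_t/2,2S_t]$. With the required probability, $|\hat C_t-C_t|\le\delta^2/(\Lambda T)$ at every history.

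\emph{The plan.} Start with the share $\theta_0:=0$. In a saving period, set
\[
k_t:=(1-\theta_{t-1})\min(\tilde u_t,\hat C_t),\qquad\theta_t:=\theta_{t-1}+k_t/\hat C_t\in[0,1].
\]
In all other periods $\theta$ is unchanged, with $k_t:=0$ if $t$ is early and $k_t:=\tilde u_t$ if $t$ is late. Keep $Y$, and define
\[
X_t^+:=X_t+\theta_{t-1}(1+\epsilon-X_t)\one\quad(t\le t^*),\qquad X_t^+:=X_t\quad(t>t^*).
\]
For $t\le t^*$, this is a convex combination of $X_t$ and the standard rule obtained by raising $X_t$ to $1+\epsilon$ on top values. Hence $X_t^+$ is standard, $u_t^+\ge u_t\ge k_t$, and $\pi_t^+\ge(1-\theta_{t-1})\pi_t$.

The deposits are nondecreasing in $v_t$. Conditionally on the past, $\E\pi_t^+\le2r_t$, and $\E k_t\le2\mu_t$ in saving periods. With~\eqref{eq:late}, this gives the bound $\Lambda$. The reserve is polynomially bounded because $S_0\le L$. Feasibility follows from Lemma~\ref{lem:supply}(b).

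\emph{Its value.} In a saving period,
\[
\E[\theta_t-\theta_{t-1}]\le\frac{2\mu_t}{\epsilon S_t/2}\le\delta\mu_t,
\]
so $\E\theta_t\le\delta$ throughout. Since $\theta_{t-1}$ is independent of $v_t$, the factors $1-\theta_{t-1}$ cost at most $\delta\sum_t(r_t+2\mu_t)$. Together with~\eqref{eq:smooth} and the accuracy of $\hat C_t$, this proves the bound on $\mathrm{val}$.

\emph{Its own noise.} Write $\Delta_t:=\theta_t-\theta_{t-1}$ and $D_t:=\sum_{t<t'\le t^*}d_{t'}$. Since $c_t^+=c_t+\theta_{t-1}d_t$ for $t\le t^*$,
\[
G^+=G+\sum_{t\le t^*}c_t+\sum_{t\text{ saving}}\Delta_t(D_t-C_t)+\sum_{t\text{ saving}}\Delta_t(C_t-\hat C_t).
\]
None of the bidder's values before $t^*$ is recorded. So $c_t$ and $d_t$ for $t\le t^*$ depend only on the values of other bidders, and the first sum has no own noise.

Consider a term $\Delta_t(D_t-C_t)$. It has mean zero given $(h_{t-1},v_t)$, because $\Delta_t$ is then known and $D_t$ does not depend on $v_t$. It also does not depend on the bidder's later values. So it has no own noise either. The last sum has absolute value at most $\delta^2/\Lambda$, since $\sum_t\Delta_t\le1$.
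\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We drop the superscript $+$ in this proof. Let
\[
U:=Y+\sum_t(u_t-k_t)=G+\sum_t(u_t-c_t)\ge0.
\]
Then $\mathrm{val}=\E\sum_t(v_t-\tau_t)X_t-\E U$. Let $\F_t$ contain all reports and coins through period $t$, and let $\F_{t-1/2}$ add only the bidder's own period-$t$ report to $\F_{t-1}$.

\emph{The mechanism.} Every estimate below is an average of $G$ over $J$ fresh completions of the history, for a polynomial $J$ chosen later. Let $m_0$ be $\delta$ plus the positive part of an estimate of $\E G=\E U$. Period $t$ has two steps.
\begin{enumerate}
\item Choose $\kappa$ such that $\E_{v_t}(u_t-\kappa)^+=m_{t-1}$. Set $m_{t-1/2}:=(u_t-\kappa)^+$. Let $X_t'(v):=X_t(v)$ if $u_t(v)>\kappa$, and $X_t'(v):=0$ otherwise.
\item After the reports, draw $J$ fresh profiles of the opponents' period-$t$ values. For their reported profile ($j=0$) and each fresh one ($j=1,\dots,J$), independently compute an estimate $g_j$ of $\E[G\mid h_t]$, with that profile placed in $h_t$. Choose $\kappa'$ such that the numbers $(g_j-\kappa')^+$ have average $m_{t-1/2}$. Set $m_t:=(g_0-\kappa')^+$.
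\end{enumerate}
The thresholds solve piecewise-linear equations, and each step adds polynomially many bits to the balance. The final rebate is $m_T\ge0$, so IR holds.

\emph{Incentives.} When the opponents are truthful, $g_0,\dots,g_J$ are exchangeable given $\F_{t-1/2}$, whatever the bidder reports. Thus $\E[m_t\mid\F_{t-1/2}]=m_{t-1/2}$ exactly. Under truthful play $m$ is a martingale, so the function in~\eqref{eq:ic} is $(u_t-\kappa)^+$. This is the utility from choosing between the truthful option of $(X_t,u_t-\kappa)$ and the option of getting nothing, and $X_t'$ is the resulting allocation. Hence BIC holds.

\emph{Exhausting the balance.} Let $\bar g$ be the average of $g_0,\dots,g_J$. Define a second martingale by
\[
A_0:=m_0,\qquad A_{t-1/2}:=A_{t-1}+u_t-c_t,\qquad A_t:=A_{t-1/2}+g_0-\bar g.
\]
Let $\rho$ be the first half-step at which $m=0$, or $T$ if there is none, and let $E$ be the event $m_\rho=0$. The definitions of the thresholds give $\kappa\ge c_t-m_{t-1}$ and $\kappa'\ge\bar g-m_{t-1/2}$. By induction, $m\le A$ as long as $m>0$. Optional stopping therefore gives
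\[
0=\E[A_\rho-m_\rho]\ge\E[A_\rho;E].
\]

Put $\bar U_s:=\E[U\mid\F_s]$ and $\xi:=\max_s(\bar U_s+\delta-A_s)^+$, where $s$ ranges over half-steps. The process $\bar U+\delta-A$ consists of the partial sums of $\Pi G$ and of sampling errors. The sampling errors have total expected magnitude $O(T\max|G|/\sqrt J)$, which we make at most $\delta^2/\Lambda$. By Doob's inequality, $\E\xi\le2\|\Pi G\|+\delta^2/\Lambda$. Since $A_\rho\ge\bar U_\rho+\delta-\xi$, we obtain
\begin{equation}\label{eq:ruin}
\E[U;E]+\delta\Pr[E]\le\E\xi.
\end{equation}

\emph{Revenue.} The rule $X_t'$ differs from $X_t$ at the reported value only if $E$ occurs and $\rho\le t-1/2$. In such a period, we lose
\[
(v_t-\tau_t)X_t=(u_t-k_t)+(\pi_t+k_t).
\]
The terms $u_t-k_t$ total at most $U$, so they cost at most $\E[U;E]$. In the periods that start after $\rho$, the terms $\pi_t+k_t$ cost at most $\Lambda\Pr[E]$, by the definition of a plan.

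If $\rho=t-1/2$, period $t$ itself is lost as well. Given $\F_{t-1}$, this happens on a lower set of values $v_t$, while $\pi_t+k_t$ is nondecreasing and has mean at most $\Lambda$. These periods therefore cost at most another $\Lambda\Pr[E]$.

By~\eqref{eq:ruin}, the total loss is at most $(1+2\Lambda/\delta)\E\xi$. The expected rebate is $\E m_0\le\E U+2\delta$. This proves the bound on the net revenue. Finally, $X_t'$ serves only eligible values, so the contribution is always at least $-\E m_0\ge-\delta-\max|G|$.
\end{proof}

\end{document}
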